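\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amscd,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of Poincar\'e duality\\ in intersection (co)homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Friedman and McClure that, over a
field, cap product with the fundamental class of an oriented stratified
pseudomanifold is an isomorphism from compactly supported intersection
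cohomology to intersection homology. The K\"unneth theorem and the fundamental
class are obtained along the way. The only results on intersection homology
that we quote are excision, homotopy invariance and the cone formula.
\end{abstract}

\tableofcontents

\section{Introduction}

Goresky and MacPherson \cite{GM1,GM2} devised intersection homology in order to
recover Poincar\'e duality for singular spaces. They obtained duality first
from an intersection pairing and then from sheaf theory. Friedman and McClure
showed that it is also given by a cap product, as it is for manifolds: if $F$
is a field, $X$ is an $F$-oriented $n$-dimensional stratified pseudomanifold,
and $\bar p,\bar q$ are complementary perversities, then capping with the
fundamental class is an isomorphism
\[
\D:I_{\bar p}H^j_c(X;F)\to I^{\bar q}H_{n-j}(X;F)
\]
\cite[Theorem 6.3]{FM}. Their cap product is defined on homology, by following
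the diagonal with the inverse of a K\"unneth isomorphism. Their proof rests on
a sheaf-theoretic K\"unneth theorem, a theory of orientation sheaves and
normalizations, product formulas for cap products and fundamental classes, a
finite generation theorem, and an element-by-element check that $\D$ respects
Mayer--Vietoris sequences. We prove the same theorem, for the same map and in
the same generality, without any of these.

Our method is to compare a distinguished neighborhood $N=\R^m\times cL$, not
with its link $L$, but with its open subset $N^\circ=\R^m\times(cL-\{v\})$,
where $v$ is the vertex. By a standard lemma, a statement that is compatible
with unions holds on all open sets as soon as it passes from $N^\circ$ to $N$.
To see what this gives for duality, consider the square
\begin{equation}\label{E: square}
\begin{CD}
I_{\bar p}H^j_c(N^\circ) @>>> I_{\bar p}H^j_c(N)\\
@V{\D}VV @VV{\D}V\\
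I^{\bar q}H_{n-j}(N^\circ) @>>> I^{\bar q}H_{n-j}(N).
\end{CD}
\end{equation}
The cone formula implies that, in each degree, either both horizontal maps are
isomorphisms or both groups on the right are zero. So this step needs nothing
about $\D$ except its naturality, and the link never has to be oriented. A
similar square proves the K\"unneth theorem, with no calculation of the
homology of a join.

Two more observations complete the proof. The first concerns Mayer--Vietoris
sequences. Given compact sets $K_1,K_2$ inside open sets $U_1,U_2$, the pairs
$(x,y)$ satisfying the two conditions ``if $y\in K_\nu$ then $x\in U_\nu$''
form an open neighborhood of the diagonal. Its homology is carried by the
tensors that contract cochains supported on $K_\nu$ to chains in $U_\nu$. One
such tensor represents the diagonal of the fundamental class, and contraction
with it is a map of \emph{short} exact sequences. The second observation is
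that the usual order of proof can be reversed. We first prove duality on any
open set where fundamental classes exist. Duality then supplies the vanishing
and uniqueness statements needed to glue these classes together.

The paper is arranged as follows. Section \ref{S: background} fixes notation,
states the three quoted results, and proves the local-to-global lemma. Section
\ref{S: kunneth} proves the K\"unneth theorem. Section \ref{S: cap} describes
the fundamental classes and defines $\D$. Section \ref{S: duality} proves
duality wherever fundamental classes exist, and Section \ref{S: fund} shows
that they exist everywhere.

\begin{remark}[Sources]
The definition of $\D$ comes from \cite{FM}. So does the idea of representing
the diagonal class by tensors supported near the diagonal; Lemma 6.9 of
\cite{FM} obtains such a representative from an iterated pushout and a covering
theorem proved elsewhere. Our Lemma \ref{L: local} is a form of the
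Mayer--Vietoris induction of King \cite[Theorem 10]{Ki} and Friedman
\cite[Section 5.1]{Book}. The use of \eqref{E: square} is a singular-chain
counterpart of the way in which the Deligne sheaf is characterized, one stratum
at a time, in \cite{GM2}. The K\"unneth theorem is due to Friedman \cite{Fr},
following Cohen, Goresky and Ji \cite{CGJ}; the form we reprove is that of
\cite[Section 3]{FM}.
\end{remark}

\begin{remark}[Other proofs]
Friedman's book \cite[Chapters 6--8]{Book} carries out the program of \cite{FM}
with a sheaf-free K\"unneth theorem, and allows more general coefficients under
a torsion hypothesis. Chataur, Saralegi-Aranguren and Tanr\'e \cite{CST} (see
also \cite{ST}) prove duality over any commutative ring for their blown-up
cohomology. That approach requires a new cochain complex with its own cap
product, and it takes the fundamental class from \cite{FM,Book}. For compact
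$X$, the map $\D$ is compared with sheaf-theoretic duality in \cite{FM2}. We
work only over a field, and we do not revisit the other topics of \cite{FM},
such as cup products and boundaries.
\end{remark}

\section{Background}\label{S: background}

All coefficients and tensor products are over a fixed field $F$, which we omit
from the notation. We identify the homology of a tensor product with the tensor
product of the homologies, and cohomology with the dual of homology. As in
\cite{Ha}, $(X|K)$ stands for the pair $(X,X-K)$.

\subsection{Stratified pseudomanifolds}

An $n$-dimensional \emph{filtered space} is a Hausdorff space with closed
subsets $X=X^n\supset\dots\supset X^{-1}=\emptyset$. The components of
$X_m=X^m-X^{m-1}$ are the \emph{strata} of codimension $n-m$. They and their
points are \emph{regular} if $m=n$ and \emph{singular} otherwise. Open subsets
carry the induced filtration and $\R^m$ carries the trivial one. A product is
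filtered so that its strata are the products of strata, with codimensions
added. For compact $L$, the cone $cL=([0,\infty)\times L)/(0\times L)$ is
filtered by $(cL)^i=c(L^{i-1})$, where $c\emptyset$ is the vertex $v$. We write
$\rho$ for the radial coordinate on $cL$.

\begin{definition}
An $n$-dimensional \emph{stratified pseudomanifold} is a paracompact filtered
space $X$, with $X_n$ dense, in which each point of $X_m$ has an open
neighborhood $N$ with a filtered homeomorphism $N\cong\R^m\times cL$. Here $L$
is a compact stratified pseudomanifold of dimension $n-m-1$, empty when $m=n$.
Strata of codimension one are permitted.
\end{definition}

We call $N$ a \emph{chart} and $\R^m\times\{v\}$ its \emph{core}, and we write
$N^\circ$ for the complement of the core in $N$. The chart is \emph{regular} if
$m=n$, in which case $N^\circ=\emptyset$, and \emph{singular} otherwise. A
stratified pseudomanifold is locally compact, and its open subsets are again
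stratified pseudomanifolds. An \emph{orientation} of $X$ is an $F$-orientation
of the manifold $X_n$.

\subsection{Singular intersection homology}

A \emph{perversity} $\bar p$ on a filtered space is any integer-valued function
on the strata that vanishes on the regular ones. The perversity $\bar t$ has
the value $\codim Z-2$ on each singular stratum $Z$, and
$D\bar p=\bar t-\bar p$. A singular $i$-simplex $\sigma$ is \emph{allowable}
if, for every stratum $Z$, the set $\sigma^{-1}(Z)$ lies in the skeleton of
$\Delta^i$ of dimension $i-\codim Z+\bar p(Z)$. For singular $Z$ this dimension
is $i-2-D\bar p(Z)$.

Let $S_*$ denote ordinary singular chains. The complex $I^{\bar p}C_*(X)$
consists of those $\xi\in S_*(X)/S_*(X^{n-1})$ for which $\xi$ and
$\partial\xi$ are combinations of allowable simplices. Its homology is
$I^{\bar p}H_*(X)$ and the cohomology of its dual is $I_{\bar p}H^*(X)$.
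Relative groups are defined by quotient complexes. For open $U$, the complex
$I^{\bar p}C_*(U)$ consists of the elements of $I^{\bar p}C_*(X)$ supported in
$U$. Thus $U\mapsto I^{\bar p}C_*(U)$ preserves finite intersections and
directed unions. On open subsets of $X_n$ it is the ordinary singular complex.

We quote three basic facts, valid for all filtered spaces and all perversities;
see \cite[Sections 6.2 and 6.3]{Book}.

\paragraph{Excision.} For open $U$ and $V$, the inclusion
$I^{\bar p}C_*(U)+I^{\bar p}C_*(V)\to I^{\bar p}C_*(U\cup V)$ is a
quasi-isomorphism. Equivalently,
$I^{\bar p}H_*(U,U\cap V)\cong I^{\bar p}H_*(U\cup V,V)$.

\paragraph{Homotopy invariance.} Each inclusion $\{x\}\times X\to\R^m\times X$
induces an isomorphism on intersection homology.

\paragraph{Cone formula.} If $L$ is compact and nonempty, then
$I^{\bar p}H_i(cL)=0$ for $i>D\bar p(v)$, and
$I^{\bar p}H_i(cL-\{v\})\to I^{\bar p}H_i(cL)$ is an isomorphism for
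$i\leq D\bar p(v)$.

\medskip

Let $N=\R^m\times cL$ with $L$ compact and nonempty, and let $e$ be the value
of $D\bar p$ on its core. The last two facts give
\begin{equation}\label{E: cone}
I^{\bar p}H_i(N)=0\ \text{ for } i>e,\qquad
I^{\bar p}H_i(N^\circ)\xrightarrow{\cong}I^{\bar p}H_i(N)\ \text{ for } i\leq e,
\end{equation}
and therefore
\begin{equation}\label{E: relative}
I^{\bar p}H_i(N,N^\circ)=0\ \text{ for } i\leq e+1.
\end{equation}

\begin{remark}
We have used the chains of \cite{Book}. In \cite{FM} the coefficient of
$\sigma$ may be any locally constant function on $\sigma^{-1}(X_n)$. That
variant has all the properties just listed, and the cross product and diagonal
are defined on it by pulling back coefficients. The proofs below apply without
change to either version.
\end{remark}

\subsection{A local-to-global lemma}

\begin{lemma}\label{L: local}
Let some of the open subsets of a stratified pseudomanifold $X$ be called
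\emph{good}, and suppose that:
\begin{enumerate}
\item[(a)] the empty set and all directed unions of good sets are good;
\item[(b)] if $V$ and $U\cap V$ are good, then $U$ is good if and only if
$U\cup V$ is good;
\item[(c)] if $N$ is a chart and $N^\circ$ is good, then $N$ is good.
\end{enumerate}
Then every open subset of $X$ is good.
\end{lemma}

\begin{proof}
We show by descending induction on $m$ that all open subsets of $X-X^m$ are
good. The case $m=n$ is in (a), and the case $m=-1$ is the lemma. Assume the
statement for some $m\geq0$, and consider open subsets $W$ of $X-X^{m-1}$.

If $W'\subset W$ and $W'\cap X_m=W\cap X_m$, then $W=W'\cup(W-X^m)$, so by (b)
$W$ is good if and only if $W'$ is. Comparing two sets with their intersection,
we see that the goodness of $W$ depends only on $W\cap X_m$. Call an open
subset $T$ of $X_m$ a \emph{good trace} if $T\cup(X-X^m)$ is good. Good traces
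satisfy (a) and (b), and it remains to show that every $T$ is a good trace.

If a collection of good traces is closed under pairwise intersection, then
every union of its members is a good trace. For finite unions this follows from
(b) by induction on the number of terms, and then it follows in general from
(a). Now take a chart $\R^m\times cL$ and an open box $P\subset\R^m$. The set
$P\times cL$ is a chart, and $(P\times cL)^\circ$ misses $X^m$, so $P$ is a
good trace by (c). Applying our observation to boxes, we find that every open
subset of the core is a good trace. Applying it to the open subsets of all
cores in $X_m$ finishes the proof.
\end{proof}

\section{The K\"unneth theorem}\label{S: kunneth}

Let $X$ and $Y$ be stratified pseudomanifolds with perversities $\bar q$ and
$\bar p$, respectively. Define a perversity $Q$ on $X\times Y$ by
\[
DQ(Z\times Z')=D\bar q(Z)+D\bar p(Z').
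\]
Thus $Q(Z\times Z')$ is $\bar q(Z)+\bar p(Z')+2$ when both strata are singular
and $\bar q(Z)+\bar p(Z')$ otherwise; this is the perversity used in \cite{FM}.
For open sets $U\subset X$, $V\subset Y$ and $\Omega\subset X\times Y$, put
\[
A(U)=I^{\bar q}C_*(U),\qquad B(V)=I^{\bar p}C_*(V),\qquad
G(\Omega)=I^QC_*(\Omega),
\]
and similarly for pairs.

A simplex of the shuffle triangulation of $\Delta^i\times\Delta^j$ meets the
product of the $a$-skeleton and the $b$-skeleton only in its own
$(a+b)$-skeleton. Since $Q\geq\bar q+\bar p$, the cross product of two
allowable simplices is therefore a sum of allowable simplices. It lies in the
singular set if either factor does. By the Leibniz rule we get a chain map
$\times:A(U)\otimes B(V)\to G(U\times V)$, as in \cite{Fr}.

\begin{definition}
A subcomplex $E\subset A(X)\otimes B(Y)$ \emph{models} an open set $\Omega$ if
the cross product restricts to a quasi-isomorphism $E\to G(\Omega)$.
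\end{definition}

\begin{theorem}\label{T: kunneth}
For all open $U\subset X$ and $V\subset Y$, the complex $A(U)\otimes B(V)$
models $U\times V$.
\end{theorem}

The proof uses a gluing property of models, which we will need again in Section
\ref{S: ladder}.

\begin{lemma}\label{L: glue}
Suppose that the cross product carries $E_1$ into $G(\Omega_1)$ and $E_2$ into
$G(\Omega_2)$. If three of the complexes $E_1$, $E_2$, $E_1\cap E_2$, $E_1+E_2$
model the corresponding sets $\Omega_1$, $\Omega_2$, $\Omega_1\cap\Omega_2$,
$\Omega_1\cup\Omega_2$, then so does the fourth.
\end{lemma}

\begin{proof}
The cross product maps $0\to E_1\cap E_2\to E_1\oplus E_2\to E_1+E_2\to0$ to
the analogous sequence for $G(\Omega_1)$ and $G(\Omega_2)$. Use excision and
the five lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: kunneth}]
Call $(U,V)$ a \emph{K\"unneth pair} if the conclusion holds for it. When
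either entry is fixed, this property of the other entry satisfies condition (a)
of Lemma \ref{L: local}, and it satisfies (b) by Lemma \ref{L: glue} and
excision.

We claim that if $M\subset X$ and $N\subset Y$ are charts, and $(M^\circ,N)$,
$(M,N^\circ)$ and $(M^\circ,N^\circ)$ are K\"unneth pairs, then so is $(M,N)$.
If either chart is regular this is homotopy invariance. Otherwise let $a$ and
$b$ be the values of $D\bar q$ and $D\bar p$ on the two cores. Scaling both
radial coordinates identifies a product $cL\times cL'$ with the cone on its
compact subset $\{\max(\rho,\rho')=1\}$. So \eqref{E: cone} applies to
$M\times N$, with $e=a+b$ and
$(M\times N)^\circ=(M^\circ\times N)\cup(M\times N^\circ)$. By Lemma
\ref{L: glue}, this last set is modeled by
\[
E=A(M^\circ)\otimes B(N)+A(M)\otimes B(N^\circ).
\]
Consider the square
\[
\begin{CD}
H_i(E) @>>> H_i\bigl(A(M)\otimes B(N)\bigr)\\
@V{\times}V{\cong}V @VV{\times}V\\
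I^QH_i\bigl((M\times N)^\circ\bigr) @>>> I^QH_i(M\times N).
\end{CD}
\]
For $i>a+b$ both groups on the right vanish, by \eqref{E: cone}. For
$i\leq a+b$ the bottom map is an isomorphism, again by \eqref{E: cone}. So is
the top map, because the quotient complex $A(M,M^\circ)\otimes B(N,N^\circ)$
has no homology in degrees $\leq a+b+3$, by \eqref{E: relative}. This proves
the claim.

Now call $U$ good if $(U,V)$ is a K\"unneth pair for every $V$. If $M$ is a
chart with $M^\circ$ good, the claim and Lemma \ref{L: local}, applied to $Y$,
show that $M$ is good. By Lemma \ref{L: local}, applied to $X$, every $U$ is
good.
\end{proof}

\begin{corollary}\label{C: relative}
For open $U'\subset U$ and $V'\subset V$, the complex
$A(U')\otimes B(V)+A(U)\otimes B(V')$ models
$\Omega=(U'\times V)\cup(U\times V')$, and the cross product is an isomorphism
\[
I^{\bar q}H_*(U,U')\otimes I^{\bar p}H_*(V,V')\to I^QH_*(U\times V,\Omega).
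\]
\end{corollary}

\begin{proof}
The two summands intersect in $A(U')\otimes B(V')$, so Lemma \ref{L: glue}
gives the first assertion. The five lemma gives the second.
\end{proof}

\section{Fundamental classes and the cap product}\label{S: cap}

From now on $X$ is an oriented $n$-dimensional stratified pseudomanifold. By
excision, the orientation gives a generator $o_x\in I^{\bar0}H_n(X|\{x\})$ at
each regular point $x$. Here $\bar0$ is the zero perversity.

\begin{definition}
A \emph{family} of degree $j$ on an open set $W$ is a choice of classes
$\xi_K\in I^{\bar0}H_j(X|K)$, one for each compact $K\subset W$, that are
compatible under restriction to smaller $K$. A family $(\Gamma_K)$ of degree
$n$ is \emph{fundamental} if $\Gamma_{\{x\}}=o_x$ for every regular $x\in W$.
\end{definition}

To specify a family it suffices to give compatible classes on a cofinal
collection of compact sets.

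\begin{theorem}\label{T: fund}
There is exactly one fundamental family on $X$.
\end{theorem}

We prove this in Section \ref{S: fund}, without using it in the meantime. The
classes constructed in \cite[Theorem 5.8]{FM} form a fundamental family, so
they coincide with ours.

Let $\bar p+\bar q=\bar t$, and use the notation of Section \ref{S: kunneth}
with $Y=X$. The diagonal $d:X\to X\times X$ carries each stratum $Z$ into
$Z\times Z$, and $DQ(Z\times Z)=\bar t(Z)=D\bar0(Z)$. Hence $d$ preserves
allowability and induces a chain map $I^{\bar0}C_*(X)\to G(X\times X)$.

For compact $K$, let $B^K\subset\Hom(B(X),F)$ be the complex of cochains that
vanish on $B(X-K)$; it computes $I_{\bar p}H^*(X|K)$. Cochains act on tensors
by $(1\otimes\alpha)(y\otimes z)=(-1)^{|\alpha||y|}\alpha(z)y$. For open $U$,
put
\[
\Omega(U,K)=(U\times X)\cup\bigl(X\times(X-K)\bigr),\qquad
E(U,K)=A(U)\otimes B(X)+A(X)\otimes B(X-K).
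\]
The complex $E(U,K)$ is the kernel of the projection from $A(X)\otimes B(X)$ to
$A(X,U)\otimes B(X|K)$, so we have the parallel descriptions
\begin{equation}\label{E: parallel}
\begin{aligned}
\Omega(U,K)&=\{(x,y)\ :\ y\in K\ \Rightarrow\ x\in U\},\\
E(U,K)&=\{\beta\ :\ \alpha\in B^K\ \Rightarrow\ (1\otimes\alpha)\beta\in A(U)\}.
\end{aligned}
\end{equation}
By Corollary \ref{C: relative}, $E(U,K)$ models $\Omega(U,K)$. Since
$E(U,K)/E(\emptyset,K)=A(U)\otimes B(X|K)$, the cross product is an isomorphism
\begin{equation}\label{E: iso}
I^{\bar q}H_*(U)\otimes I^{\bar p}H_*(X|K)\to
I^QH_*\bigl(\Omega(U,K),\Omega(\emptyset,K)\bigr).
\end{equation}
When $K\subset U$, the diagonal maps $(X|K)$ into the pair on the right.

\begin{definition}
Let $(\Gamma_K)$ be a fundamental family on $W$, and let $K\subset U\subset W$.
Let $\delta_{U,K}$ be the preimage of $d_*\Gamma_K$ under \eqref{E: iso}, and
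define
\[
\D_{U,K}:I_{\bar p}H^j(X|K)\to I^{\bar q}H_{n-j}(U),\qquad
\D_{U,K}(\alpha)=(-1)^{jn}(1\otimes\alpha)\delta_{U,K}.
\]
\end{definition}

For $U=X$, the class $(1\otimes\alpha)\delta_{X,K}$ is by definition the cap
product $\alpha\smallfrown\Gamma_K$ of \cite{FM}, and our sign is theirs.

By naturality of the cross product, the classes $\delta_{U,K}$ are compatible
with enlarging $U$ and with shrinking $K$. Put
$I_{\bar p}H^*_c(U)=\varinjlim_{K\subset U}I_{\bar p}H^*(X|K)$; by excision
this depends only on $U$. Passing to the limit gives maps
\[
\D_U:I_{\bar p}H^j_c(U)\to I^{\bar q}H_{n-j}(U)
\]
that commute with inclusions of open subsets of $W$.

\section{Poincar\'e duality}\label{S: duality}

\begin{theorem}[Poincar\'e duality]\label{T: duality}
Let $F$ be a field and let $X$ be an $F$-oriented $n$-dimensional stratified
pseudomanifold, which need not be compact and may have strata of codimension
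one. For any perversities with $\bar p+\bar q=\bar t$, the signed cap product
with the fundamental classes is an isomorphism
\[
\D=\D_X:I_{\bar p}H^j_c(X;F)\to I^{\bar q}H_{n-j}(X;F).
\]
\end{theorem}

This is the combination of Theorem \ref{T: fund} with the case $U=W=X$ of the
following proposition.

\begin{proposition}\label{P: duality}
Given a fundamental family on an open set $W$, the map $\D_U$ is an isomorphism
for every open $U\subset W$.
\end{proposition}

We need a version of the cone formula with compact supports. Let
$N=\R^m\times cL$ be a singular chart with core in the stratum $Z$. For $s>1$
put
\[
K_s=\{(x,y):|x|\leq s,\ \rho(y)\leq s\},\qquad
K_s^\circ=\{(x,y):|x|\leq s,\ 1/s\leq\rho(y)\leq s\}.
\]
These sets are cofinal among the compact subsets of $N$ and of $N^\circ$,
respectively.

\begin{lemma}\label{L: compact}
If $n-j>\bar p(Z)$, then $I^{\bar p}H_j(X|K_s)=0$. If $n-j\leq\bar p(Z)$, then
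the restriction $I^{\bar p}H_j(X|K_s)\to I^{\bar p}H_j(X|K_s^\circ)$ is an
isomorphism.
\end{lemma}

\begin{proof}
By excision we may replace $X$ by $N$. By Corollary \ref{C: relative}, removing
the factor $\R^m$ just lowers $j$ and $n$ by $m$, so we may assume $m=0$. With
$e=D\bar p(Z)=n-2-\bar p(Z)$, the two cases become $j\leq e+1$ and $j\geq e+2$.

Homotopy invariance gives $I^{\bar p}H_j(N|K_s)\cong I^{\bar p}H_j(N,N^\circ)$,
so the first case is \eqref{E: relative}. For the second, $N-K_s^\circ$ is the
disjoint union of $N-K_s$ and the open cone $\{\rho<1/s\}$. Hence
$I^{\bar p}H_i(N-K_s^\circ,N-K_s)=0$ for $i>e$, and the exact sequence of the
triple gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: duality}]
Call $U\subset W$ good if $\D_U$ is an isomorphism. We check the conditions of
Lemma \ref{L: local} for $W$. Condition (a) holds because the source and target
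of $\D$ commute with directed unions.

For open $U_1,U_2\subset W$, write $U_\cap$ and $U_\cup$ for their intersection
and union. In Section \ref{S: ladder} we show that the maps $\D$ form a ladder
between exact Mayer--Vietoris sequences
{\small\minCDarrowwidth=14pt
\begin{equation}\label{E: ladder}
\begin{CD}
I_{\bar p}H^j_c(U_\cap) @>>> I_{\bar p}H^j_c(U_1)\oplus I_{\bar p}H^j_c(U_2)
@>>> I_{\bar p}H^j_c(U_\cup) @>>> I_{\bar p}H^{j+1}_c(U_\cap)\\
@VVV @VVV @VVV @VVV\\
I^{\bar q}H_{n-j}(U_\cap) @>>> I^{\bar q}H_{n-j}(U_1)\oplus I^{\bar q}H_{n-j}(U_2)
@>>> I^{\bar q}H_{n-j}(U_\cup) @>>> I^{\bar q}H_{n-j-1}(U_\cap)
\end{CD}
\end{equation}}%
that commutes up to sign. Condition (b) follows by the five lemma.

For (c), first let $N\cong\R^n$ be a regular chart and let $K$ be a closed ball
in it with center $x$. By excision we are dealing with ordinary homology, and
$\Gamma_K$ generates $H_*(N|K)$. As a map from $(N|K)$ to
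$(N\times N,N\times(N-K))$, the diagonal is homotopic to $y\mapsto(x,y)$.
Therefore $\delta_{N,K}=[x]\otimes\Gamma_K$, and $\D_{N,K}$ is an isomorphism.
The balls are cofinal, so $N$ is good.

Now let $N$ be a singular chart with core in $Z$, suppose that $N^\circ$ is
good, and consider the commutative square \eqref{E: square}. Apply
\eqref{E: cone} to its bottom row, noting that $D\bar q(Z)=\bar p(Z)$. To its
top row apply Lemma \ref{L: compact}, after dualizing and passing to the limit
over $s$. If $n-j>\bar p(Z)$, both groups on the right are zero. If
$n-j\leq\bar p(Z)$, both horizontal maps are isomorphisms. In either case
$\D_N$ is an isomorphism.
\end{proof}

\subsection{The Mayer--Vietoris ladder \eqref{E: ladder}}\label{S: ladder}

Fix compact sets $K_1\subset U_1$ and $K_2\subset U_2$, with intersection
$K_\cap$ and union $K_\cup$. Put
\[
E=E(U_1,K_1)\cap E(U_2,K_2),\qquad \Omega=\Omega(U_1,K_1)\cap\Omega(U_2,K_2).
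\]
We claim that $E$ models $\Omega$. The union of the two open sets on the right
is $\Omega(U_\cup,K_\cap)$. The sum of the two complexes is the kernel of the
projection
\[
A(X)\otimes B(X)\to
\frac{A(X)}{A(U_1)+A(U_2)}\otimes\frac{B(X)}{B(X-K_1)+B(X-K_2)},
\]
so by excision its inclusion in $E(U_\cup,K_\cap)$ is a quasi-isomorphism. Thus
the sum models the union, and the claim follows from Lemma \ref{L: glue}.

The set $\Omega$ contains both the diagonal and $\Omega(\emptyset,K_\cup)$, and
$E$ contains the model $E(\emptyset,K_\cup)$ of the latter. Consequently there
is an $n$-cycle
\[
\beta\in E/E(\emptyset,K_\cup)\subset A(X)\otimes B(X|K_\cup)
\]
whose cross product represents $d_*\Gamma_{K_\cup}$ in
$I^QH_n(\Omega,\Omega(\emptyset,K_\cup))$. Define $\phi:B^{K_\cup}\to A(X)$ by
$\phi(\alpha)=(-1)^{|\alpha|n}(1\otimes\alpha)\beta$. Because $\beta$ is a
cycle, $\phi$ commutes with the differentials up to a sign depending only on
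the degree. By \eqref{E: parallel} it carries $B^{K_1}$ into $A(U_1)$ and
$B^{K_2}$ into $A(U_2)$. So it gives a map of short exact sequences
{\minCDarrowwidth=16pt
\[
\begin{CD}
0 @>>> B^{K_1}\cap B^{K_2} @>>> B^{K_1}\oplus B^{K_2} @>>> B^{K_1}+B^{K_2} @>>> 0\\
@. @VV{\phi}V @VV{\phi\oplus\phi}V @VV{\phi}V\\
0 @>>> A(U_1)\cap A(U_2) @>>> A(U_1)\oplus A(U_2) @>>> A(U_1)+A(U_2) @>>> 0.
\end{CD}
\]}%
Here $A(U_1)\cap A(U_2)=A(U_\cap)$. Also $B^{K_1}+B^{K_2}=B^{K_\cup}$, since
the annihilator of an intersection of two subspaces is the sum of their
annihilators. The inclusions $B^{K_\cap}\subset B^{K_1}\cap B^{K_2}$ and
$A(U_1)+A(U_2)\subset A(U_\cup)$ are quasi-isomorphisms by excision. Taking
homology, we obtain a ladder of Mayer--Vietoris sequences that commutes up to
sign.

To identify its rungs, let $\nu$ be any of the four symbols $1,2,\cap,\cup$. By
\eqref{E: parallel} and the preceding paragraph,
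$\Omega\subset\Omega(U_\nu,K_\nu)$ and $E\subset E(U_\nu,K_\nu)$. Hence $\beta$
projects to a cycle of
\[
E(U_\nu,K_\nu)/E(\emptyset,K_\nu)=A(U_\nu)\otimes B(X|K_\nu).
\]
The cross product of this cycle represents $d_*\Gamma_{K_\nu}$, because
$\Gamma_{K_\cup}$ restricts to $\Gamma_{K_\nu}$. So the cycle represents
$\delta_{U_\nu,K_\nu}$, and $\phi:B^{K_\nu}\to A(U_\nu)$ induces
$\D_{U_\nu,K_\nu}$.

In particular the ladder is independent of $\beta$ and natural in $(K_1,K_2)$.
As $(K_1,K_2)$ varies, the sets $K_\nu$ are cofinal among the compact subsets
of $U_\nu$; for $\nu=\cup$ this uses that $X$ is locally compact and Hausdorff.
The direct limit of the ladders is \eqref{E: ladder}. \qed

\section{Construction of the fundamental classes}\label{S: fund}

It remains to prove Theorem \ref{T: fund}. The two facts needed for gluing come
from Proposition \ref{P: duality} with $\bar p=\bar0$.

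\begin{lemma}\label{L: unique}
If an open set $W$ carries a fundamental family, then it carries only one, and
$I^{\bar0}H_{n+1}(X|K)=0$ for every compact $K\subset W$.
\end{lemma}

\begin{proof}
A family $\xi$ of degree $j$ on an open set $U\subset W$ defines, by
evaluation, a linear functional on
\[
I_{\bar0}H^j_c(U)\cong I^{\bar t}H_{n-j}(U).
\]
Cohomology classes separate homology classes, so $\xi=0$ if this functional is
zero.

Let $\xi$ be the difference of two fundamental families on $W$. It vanishes on
each regular chart $N\subset W$, since a class over a closed ball is determined
by its restriction to the center. Now $I^{\bar t}H_0(W)$ is spanned by regular
points. By naturality of $\D$, the images of the groups $I_{\bar0}H^n_c(N)$
therefore span $I_{\bar0}H^n_c(W)$. Hence $\xi=0$.

Next let $z$ be a relative $(n+1)$-cycle for $(X|K)$. Removing the support of
$\partial z$ from $W$ leaves an open set $U\supset K$, on which $z$ defines a
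family of degree $n+1$. This family is zero because $I^{\bar t}H_{-1}(U)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: fund}]
Call an open set good if it carries a fundamental family. By Lemma
\ref{L: unique} it is enough to show that $X$ is good, and we check the
conditions of Lemma \ref{L: local}. Condition (a) follows from uniqueness.

Open subsets of good sets are good, so for (b) we need only show that the union
of two good sets $U_1,U_2$ is good. For compact $K_1\subset U_1$ and
$K_2\subset U_2$ there is an exact Mayer--Vietoris sequence
\[
I^{\bar0}H_{n+1}(X|K_\cap)\to I^{\bar0}H_n(X|K_\cup)\to
I^{\bar0}H_n(X|K_1)\oplus I^{\bar0}H_n(X|K_2)\to I^{\bar0}H_n(X|K_\cap).
\]
By Lemma \ref{L: unique} for $U_1\cap U_2$, the first group is zero, and
$\Gamma_{K_1}$ and $\Gamma_{K_2}$ agree over $K_\cap$. So exactly one class
over $K_\cup$ restricts to both. This uniqueness makes the resulting classes
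compatible as $K_1$ and $K_2$ grow, and they define a fundamental family on
$U_1\cup U_2$.

For (c), the orientation gives a fundamental family on a regular chart. If $N$
is a singular chart, Lemma \ref{L: compact} with $\bar p=\bar0$ and $j=n$ gives
isomorphisms
\[
I^{\bar0}H_n(X|K_s)\xrightarrow{\cong}I^{\bar0}H_n(X|K_s^\circ),
\]
which commute with restriction as $s$ varies. Thus a fundamental family on
$N^\circ$ extends to a family on $N$. The extension is fundamental because
every regular point of $N$ lies in $N^\circ$.
\end{proof}

This completes the proof of Theorem \ref{T: duality}.

\end{document}
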